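\documentclass[10pt, a4paper, reqno]{amsart}
\usepackage{amssymb, mathrsfs, a4wide}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\car}{\mathbf{1}}
\newcommand{\LLogL}{L\!\log\!L}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A Short Proof of the Cwikel Estimates on Noncommutative Tori]
{A Short Proof of the Cwikel Estimates and CLR Inequalities on Noncommutative Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short and self-contained proof of the Cwikel estimates of McDonald and Ponge on noncommutative tori, for all exponents and with no loss in the constants. The ranges $p>2$, $p<2$ and $p=2$ all come from a single bound on the number of large singular values. That bound is proved with the layer cake formula, Parseval's identity and the triangle inequality. The Cwikel-Lieb-Rozenblum inequalities on noncommutative tori and the $\LLogL$ estimate of Liu and Zhang follow in a few lines.
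\end{abstract}
\maketitle

\section{Introduction}
Answering a question of Simon~\cite{Si76}, Cwikel~\cite{Cw} proved that on $L_2(\R^n)$ we have
\begin{equation*}
 \|f(X)g(-i\nabla)\|_{\sL_{p,\infty}}\leq c_{np}\|f\|_{L_p}\|g\|_{L_{p,\infty}}, \qquad 2<p<\infty.
\end{equation*}
The best known consequence is the Cwikel-Lieb-Rozenblum (CLR) inequality~\cite{Cw, Li, Ro}. For $n\geq 3$ it bounds the number of negative eigenvalues of $\Delta+V$ by a multiple of $\int V_-^{n/2}$.

Levitina-Sukochev-Zanin~\cite{LSZ} carried Cwikel's dyadic argument over to von Neumann algebras, and McDonald-Sukochev-Xiong~\cite{MSX} applied their result to noncommutative tori $\T^n_\theta$. McDonald-Ponge~\cite{MP} then covered all exponents and gave explicit constants. If $\lambda(x)$ denotes left multiplication by $x$, their main result consists of the estimates
\begin{align}
 \|\lambda(x)g(-i\nabla)\|_{\sL_{p,\infty}}&\leq c(p,q)\|x\|_{L_q}\|g\|_{\ell_{p,\infty}},
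 \label{eq:intro-weak}\\
 \|\lambda(x)g(-i\nabla)\|_{\sL_{p}}&\leq \|x\|_{L_q}\|g\|_{\ell_{p}}.
 \label{eq:intro-strong}
\end{align}
Here $0<p<\infty$ and $q=\max(p,2)$, except that $q>2$ is required in~\eqref{eq:intro-weak} when $p=2$. Their proof uses a different tool in each range. For $p>2$ it quotes the submajorization theorem of~\cite{LSZ}. For $p<2$ it builds on two further majorization results from~\cite{LSZ}. For $p=2$ it uses real interpolation.

The purpose of this note is to derive all these estimates from one elementary inequality (Proposition~\ref{prop:count}). If $N(T;s)$ is the number of singular values of $T$ that are at least $s$, then
\begin{equation}\label{eq:intro-count}
 N\big(\lambda(x)g(-i\nabla);s\big)\leq \sum_{k\in\Z^n}
 \min\bigg\{1,\frac{\tau\big[(|g(k)|^2|x|^2-t^2)_+\big]}{(s-t)^2}\bigg\}, \qquad 0\leq t<s.
\end{equation}
Each case of~\eqref{eq:intro-weak} follows by taking $t=0$ or $t=s/2$ and computing an integral of a power function (Theorem~\ref{thm:main}). For $p>2$ this replaces the number $130$ in the constant of~\cite{MP} by $4$. The estimate~\eqref{eq:intro-strong} follows from~\eqref{eq:intro-weak} by the tensor power trick, which is also used in~\cite{MP}. The CLR inequalities of~\cite{MP} are an immediate consequence (Theorem~\ref{thm:CLR}).

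To prove~\eqref{eq:intro-count} we write $|x|^2$ as the integral over $r>0$ of the projections $\car_{(r,\infty)}(|x|^2)$. At the level $r$ we separate the frequencies $k$ with $r|g(k)|^2\leq t^2$ from the others. For the first group we simply drop the projection, and Parseval's identity shows that the resulting operator has norm at most $t$. For the second group the Hilbert-Schmidt norm is computed exactly.

The closest earlier arguments are the following. The splitting into a bounded part and a Hilbert-Schmidt part goes back to Cwikel~\cite{Cw}. Hundertmark-Kunstmann-Ried-Vugalter~\cite{HKRV} greatly simplified it on $\R^n$. They take as bounded part an operator with symbol $m(f(x)g(\xi))$, where the auxiliary function $m$ is a multiplicative convolution, and they prove a maximal Fourier multiplier bound to control it. Liu-Zhang~\cite{LZ} recently adapted this method to $\T^n_\theta$ for $p=2$. They split off a finite rank term as well, which is the role of the minimum in~\eqref{eq:intro-count}, and they reach $|x|^2\in\LLogL$. Another short proof on $\R^n$, for $p>2$, is due to Frank~\cite{Fr}. Following Rumin~\cite{Ru1, Ru2}, he applies the layer cake formula to the kinetic energy and uses the triangle inequality to get a pointwise lower bound for the density of the high energy part of an operator. He then returns to singular values by duality. A frequency cut-off that depends on the level also appears in the proof of Sobolev's inequality by Chemin-Xu~\cite{CX}.

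Our argument is a variant of that of Rumin and Frank. What we add is the decomposition of the potential into layers too, each layer being paired with its own frequency cut-off. This removes the densities, the pointwise bound and the duality of~\cite{Fr}. It also removes the auxiliary function and the boundedness theorem of~\cite{HKRV, LZ}. No dyadic decomposition, majorization or interpolation is needed to obtain~\eqref{eq:intro-weak}--\eqref{eq:intro-strong}. We do not aim at the finer constants that~\cite{HKRV} obtains on $\R^n$.

Section~\ref{sec:tori} collects the facts on noncommutative tori that we use. The Cwikel estimates are stated in Section~\ref{sec:Cwikel} and proved in Section~\ref{sec:proof}. Section~\ref{sec:CLR} deals with the CLR inequalities.

\subsection*{Notation}
If $a$ is a real number or a selfadjoint operator, then $a_\pm=\frac12(|a|\pm a)$. A norm without a subscript is a Hilbert space norm or an operator norm.

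\section{Noncommutative Tori}\label{sec:tori}
In this section, we fix notation and record two identities. More background can be found in~\cite[\S2]{MP}, and in~\cite{FK} for noncommutative $L_p$-spaces.

\subsection{$L_p$-spaces}
Let $\theta$ be a real anti-symmetric $n\times n$ matrix, $n\geq 2$. The von Neumann algebra $L_\infty(\T^n_\theta)$ is generated by unitaries $U_1,\ldots,U_n$ with $U_lU_j=e^{2i\pi\theta_{jl}}U_jU_l$. It carries a faithful normal tracial state $\tau$ that vanishes on $U^k=U_1^{k_1}\cdots U_n^{k_n}$ for $k\in\Z^n\setminus 0$. The space $L_q(\T^n_\theta)$ consists of the affiliated operators $x$ for which $\|x\|_{L_q}=\tau[|x|^q]^{1/q}$ is finite.

The $U^k$ form an orthonormal basis of $L_2(\T^n_\theta)$, and we write $u=\sum u_kU^k$. Finite sums of this form are called polynomials. Since $U^k$ is unitary and $\tau$ is a trace, we have
\begin{equation}\label{eq:unitary}
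 \|xU^k\|^2=\tau\big[|x|^2\big], \qquad x\in L_2(\T^n_\theta),\ k\in \Z^n.
\end{equation}

Let $x\in L_2(\T^n_\theta)$ and $v\in L_\infty(\T^n_\theta)$. The finite measure $\Omega\mapsto\tau[v^*\car_\Omega(|x|^2)v]$ on $[0,\infty)$ has first moment $\|xv\|^2$. The layer cake formula for this measure reads
\begin{equation}\label{eq:layer}
 \|xv\|^2=\int_0^\infty\|e_rv\|^2\,dr, \qquad \text{where } e_r:=\car_{(r,\infty)}\big(|x|^2\big).
\end{equation}

\subsection{The operators $\lambda(x)g(-i\nabla)$}
A bounded function $g:\Z^n\to\C$ defines a bounded operator on $L_2(\T^n_\theta)$ by $g(-i\nabla)U^k=g(k)U^k$. Similarly, the Laplacian is given by $\Delta U^k=|k|^2U^k$. For $x\in L_2(\T^n_\theta)$ the map $\lambda(x):u\mapsto xu$ is continuous from $L_2(\T^n_\theta)$ to $L_1(\T^n_\theta)$, and hence so is $\lambda(x)g(-i\nabla)$. When we say that $\lambda(x)g(-i\nabla)$ belongs to an operator ideal, it is part of the assertion that it maps $L_2(\T^n_\theta)$ boundedly into itself.

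\section{Cwikel Estimates}\label{sec:Cwikel}
In this section, we state the main theorem and compare its constants with those of~\cite{MP}.

\subsection{Singular values}
We use the following standard facts (see, e.g., \cite{Si05}). For a bounded operator $T$ on a Hilbert space, set
\begin{equation}\label{eq:maxmin}
 \mu_j(T)=\sup_{\dim F=j+1}\ \min_{u\in F,\ \|u\|=1}\|Tu\|, \qquad j\geq 0.
\end{equation}
Then $T$ is compact if and only if $\mu_j(T)\to 0$. In that case the $\mu_j(T)$ are its singular values, and, for $s>0$, the number $N(T;s)=\#\{j;\ \mu_j(T)\geq s\}$ is the largest dimension of a subspace on which $\|Tu\|\geq s\|u\|$. For $0<p<\infty$, the classes $\sL_p$ and $\sL_{p,\infty}$ are defined by the finiteness of
\begin{equation}\label{eq:norms}
 \|T\|_{\sL_p}^p=\sum_{j\geq 0}\mu_j(T)^p, \qquad
 \|T\|_{\sL_{p,\infty}}^p=\sup_{j\geq 0}\,(j+1)\mu_j(T)^p=\sup_{s>0}s^pN(T;s).
\end{equation}
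The spaces $\ell_p(\Z^n)$ and $\ell_{p,\infty}(\Z^n)$ are defined in the same way, with the non-increasing rearrangement of $|g|$ in place of the singular values.

\subsection{The estimates}
There are three ranges of exponents for the weak estimates:
\begin{itemize}
 \item \underline{Case I:} $2<p=q<\infty$.
 \item \underline{Case II:} $0<p<2=q$.
 \item \underline{Case III:} $p=2<q<\infty$.
\end{itemize}

\begin{theorem}[compare~{\cite[\S4]{MP}}]\label{thm:main}
Let $x\in L_q(\T^n_\theta)$.
\begin{enumerate}
\item Let $(p,q)$ be as in Case I, II or III, and let $g\in\ell_{p,\infty}(\Z^n)$. Then $\lambda(x)g(-i\nabla)$ belongs to $\sL_{p,\infty}$, with
\begin{equation}\label{eq:weak}
 \|\lambda(x)g(-i\nabla)\|_{\sL_{p,\infty}}\leq C(p,q)\|x\|_{L_q}\|g\|_{\ell_{p,\infty}},
\end{equation}
where, in the three respective cases,
\begin{equation*}
 C(p,p)=2\Big(\frac{2}{p-2}\Big)^{\frac1p}, \qquad
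 C(p,2)=\Big(\frac{2}{2-p}\Big)^{\frac1p}, \qquad
 C(2,q)=2\Big(\frac{q}{q-2}\Big)^{\frac12}.
\end{equation*}

\item Let $0<p<\infty$ and $q=\max(p,2)$, and let $g\in\ell_p(\Z^n)$. Then $\lambda(x)g(-i\nabla)$ belongs to $\sL_p$, with
\begin{equation}\label{eq:strong}
 \|\lambda(x)g(-i\nabla)\|_{\sL_{p}}\leq \|x\|_{L_q}\|g\|_{\ell_{p}}.
\end{equation}
\end{enumerate}
\end{theorem}

The proof is given in the next section. We write $c(p,q)$ for the best constant in~\eqref{eq:weak}.

\begin{remark}
In Case I we have $C(p,p)\leq 2(p/(p-2))^{1/p}\leq(4p/(p-2))^{1/2}$, whereas the bound in~\cite{MP} is $(130p/(p-2))^{1/2}$. In Case II and in~\eqref{eq:strong} the constants are those of~\cite{MP}. In Case III the bound in~\cite{MP} is expressed through the best constants of the other two cases. It is recovered in Remark~\ref{rmk:critical}.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
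In this section, we prove the counting inequality~\eqref{eq:intro-count} and deduce Theorem~\ref{thm:main} from it. We let $x\in L_2(\T^n_\theta)$ and set $T=\lambda(x)g(-i\nabla)$. Until the last step of the proof, \emph{$g$ is finitely supported}, so that $T$ is a finite rank operator on $L_2(\T^n_\theta)$.

\begin{lemma}\label{lem:split}
For every $t\geq 0$ there is a bounded operator $B$ from $L_2(\T^n_\theta)$ to a Hilbert space $\sH$ such that, for all $u\in L_2(\T^n_\theta)$ and $k\in\Z^n$,
\begin{equation*}
 \|Tu\|\leq t\|u\|+\|Bu\|, \qquad \|BU^k\|^2=\tau\big[(|g(k)|^2|x|^2-t^2)_+\big].
\end{equation*}
\end{lemma}
\begin{proof}
Let $\sH=L_2\big((0,\infty);L_2(\T^n_\theta)\big)$. With $e_r$ as in~\eqref{eq:layer}, set
\begin{equation*}
 (Au)(r)=e_r\sum_{k:\ r|g(k)|^2\leq t^2}g(k)u_kU^k, \qquad
 (Bu)(r)=e_r\sum_{k:\ r|g(k)|^2> t^2}g(k)u_kU^k.
\end{equation*}
By~\eqref{eq:layer} with $v=g(-i\nabla)u$ we have $\|Tu\|=\|Au+Bu\|\leq\|Au\|+\|Bu\|$. As $e_r$ is a projection, Parseval's identity gives
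\begin{equation*}
 \|Au\|^2\leq\int_0^\infty\sum_{k:\ r|g(k)|^2\leq t^2}|g(k)|^2|u_k|^2\,dr
 =\sum_{k:\ g(k)\neq 0}t^2|u_k|^2\leq t^2\|u\|^2.
\end{equation*}
If $g(k)=0$, then $BU^k=0$, as required. Otherwise, since $\|e_rU^k\|^2=\tau[e_r]$ by~\eqref{eq:unitary}, we get
\begin{equation*}
 \|BU^k\|^2=|g(k)|^2\int_{t^2/|g(k)|^2}^\infty\tau[e_r]\,dr=\tau\big[(|g(k)|^2|x|^2-t^2)_+\big]. \qedhere
\end{equation*}
\end{proof}

\begin{proposition}\label{prop:count}
For $0\leq t<s$ we have
\begin{equation}\label{eq:count}
 N(T;s)\leq\sum_{k\in\Z^n}\min\Big\{1,\,(s-t)^{-2}\tau\big[(|g(k)|^2|x|^2-t^2)_+\big]\Big\}.
\end{equation}
\end{proposition}
\begin{proof}
Let $F$ be a subspace of dimension $N(T;s)$ on which $\|Tu\|\geq s\|u\|$. By Lemma~\ref{lem:split} we have $\|Bu\|\geq(s-t)\|u\|$ on $F$. Let $J$ be the finite set of those $k$ for which $\|BU^k\|>s-t$, and let $E$ be the closed span of the $U^k$ with $k\notin J$. Then $\dim F\leq\#J+\dim(F\cap E)$. Computing the Hilbert-Schmidt norm of $B_{|E}$ in an orthonormal basis that extends one of $F\cap E$, we find that
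\begin{equation*}
 (s-t)^2\dim(F\cap E)\leq\big\|B_{|E}\big\|_{\sL_2}^2=\sum_{k\notin J}\|BU^k\|^2.
\end{equation*}
Hence $N(T;s)\leq\#J+(s-t)^{-2}\sum_{k\notin J}\|BU^k\|^2$, which is~\eqref{eq:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: The weak estimates.} We may assume that $\|x\|_{L_q}=\|g\|_{\ell_{p,\infty}}=1$. The $j$-th largest value of $|g|$ is then at most $j^{-1/p}$, and so it is at most $y^{-1/p}$ for $j-1<y\leq j$. The summand in~\eqref{eq:count} is a non-decreasing function of $|g(k)|$. Therefore,
\begin{equation}\label{eq:integral}
 N(T;s)\leq\int_0^\infty\min\Big\{1,\,(s-t)^{-2}\tau\big[(y^{-\frac2p}|x|^2-t^2)_+\big]\Big\}\,dy.
\end{equation}

In Case I we take $t=s/2$ and keep only the second entry of the minimum. For $a\geq 0$ we have $\int_0^\infty(y^{-2/p}a^2-1)_+\,dy=\frac{2}{p-2}a^p$. Integrating this against the spectral distribution of $2|x|/s$ gives
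\begin{equation*}
 N(T;s)\leq\int_0^\infty\tau\Big[\big(y^{-\frac2p}(2|x|/s)^2-1\big)_+\Big]dy=\frac{2}{p-2}\Big(\frac2s\Big)^p.
\end{equation*}

In Case II we take $t=0$, which gives
\begin{equation*}
 N(T;s)\leq\int_0^\infty\min\big\{1,\,s^{-2}y^{-\frac2p}\big\}\,dy=\frac{2}{2-p}\,s^{-p}.
\end{equation*}

In Case III we take $t=s/2$ and use the inequality $(a^2-1)_+\leq a^q$, $a\geq 0$. This gives
\begin{equation*}
 N(T;s)\leq\int_0^\infty\min\big\{1,\,(2/s)^qy^{-\frac q2}\big\}\,dy=\frac{q}{q-2}\Big(\frac2s\Big)^2.
\end{equation*}
In each case $s^pN(T;s)\leq C(p,q)^p$ for all $s>0$. By~\eqref{eq:norms} this is~\eqref{eq:weak}.

\smallskip
\emph{Step 2: The strong estimates.} For $p=2$, it follows from~\eqref{eq:unitary} that $\|T\|_{\sL_2}^2=\sum\|TU^k\|^2=\|x\|_{L_2}^2\|g\|_{\ell_2}^2$. Let $p\neq 2$, and let $d\geq 1$ be the cardinality of the support of $g$. The $m$-th tensor power of $(L_\infty(\T^n_\theta),\tau)$ is the noncommutative torus of dimension $mn$ with matrix $\theta\oplus\cdots\oplus\theta$. On this torus $T^{\otimes m}=\lambda(x^{\otimes m})g^{\otimes m}(-i\nabla)$, and we have
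\begin{equation*}
 \|x^{\otimes m}\|_{L_q}=\|x\|_{L_q}^m, \qquad
 \|g^{\otimes m}\|_{\ell_{p,\infty}}\leq\|g^{\otimes m}\|_{\ell_p}=\|g\|_{\ell_p}^m.
\end{equation*}
The operator $T^{\otimes m}$ has rank at most $d^m$, and $C(p,q)$ does not depend on the torus. Thus, by Step~1,
\begin{equation*}
 \|T\|_{\sL_p}^{mp}=\|T^{\otimes m}\|_{\sL_p}^p
 \leq\|T^{\otimes m}\|_{\sL_{p,\infty}}^p\sum_{j=1}^{d^m}\frac1j
 \leq C(p,q)^p(1+m\log d)\big(\|x\|_{L_q}\|g\|_{\ell_p}\big)^{mp}.
\end{equation*}
We raise this to the power $1/(mp)$ and let $m\to\infty$ to get~\eqref{eq:strong}.

\smallskip
\emph{Step 3: General $g$.} Let $g$ be as in either part of the theorem. Set $g_m=g\car_{\{|k|\leq m\}}$ and $T_m=\lambda(x)g_m(-i\nabla)$. As $|g_m|\leq|g|$, each $T_m$ obeys the bound claimed for $T$. In particular, $\sup\|T_m\|<\infty$. If $u$ is a polynomial, then $T_mu=Tu$ for large $m$. Hence $T_m$ converges strongly to a bounded operator on $L_2(\T^n_\theta)$. The limit is $T$, since both are continuous from $L_2(\T^n_\theta)$ to $L_1(\T^n_\theta)$ and they agree on polynomials. Strong convergence is uniform on the unit sphere of a finite-dimensional subspace, so~\eqref{eq:maxmin} gives $\mu_j(T)\leq\liminf_m\mu_j(T_m)$ for every $j$. This yields~\eqref{eq:weak}, and by Fatou's lemma it also yields~\eqref{eq:strong}.
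\end{proof}

The following remarks are not needed for Theorem~\ref{thm:main}. They relate it to earlier results.

\begin{remark}
In Case I the best choice in~\eqref{eq:integral} is $t=(1-2/p)s$. It gives $c(p,p)^p\leq\frac p2\big(\frac{p}{p-2}\big)^{p-1}$. This is the constant in Frank's operator-valued version of Cwikel's theorem~\cite[\S3]{Fr}, which reflects the kinship between the two arguments.
\end{remark}

\begin{remark}
The endpoint estimate of Liu-Zhang~\cite{LZ} on $\T^n_\theta$ also follows from~\eqref{eq:integral}. Suppose that $\|g\|_{\ell_{2,\infty}}\leq 1$ and $\tau[|x|^2\log(e+|x|^2)]\leq 1$. Take $p=2$ and $t=s/2$, and substitute $z=t^2y$. Since $\int_1^\infty(a/z-1)_+\,dz\leq a\log(e+a)$ for $a\geq 0$, we get
\begin{equation*}
 \frac{s^2}{4}N(T;s)\leq 1+\int_1^\infty\tau\big[(z^{-1}|x|^2-1)_+\big]\,dz\leq 2.
\end{equation*}
By homogeneity and Step~3 we obtain $\|T\|_{\sL_{2,\infty}}^2\leq 8\,\big\||x|^2\big\|_{\LLogL}\|g\|_{\ell_{2,\infty}}^2$ for all $g\in\ell_{2,\infty}(\Z^n)$. Here $\|\cdot\|_{\LLogL}$ is the Luxemburg norm associated with $a\log(e+a)$.
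\end{remark}

\begin{remark}\label{rmk:critical}
For $p=2$, the constants of~\cite{MP} are expressed through the best constants for $p\neq 2$. These relations are formal consequences of Cases I and II. We recall the arguments of~\cite{MP} so that no part of their statement is left out.

Let $1<p<2<q$, and define $\alpha$ by $\frac12=\frac{1-\alpha}{p}+\frac{\alpha}{q}$. For $(X_0,X_1)$ equal to $(\ell_{p,\infty},\ell_{q,\infty})$ or $(\sL_{p,\infty},\sL_{q,\infty})$, set
\begin{equation*}
 K(r,f)=\inf_{f=f_0+f_1}\big(\|f_0\|_{X_0}+r\|f_1\|_{X_1}\big), \qquad \|f\|_\alpha=\sup_{r>0}r^{-\alpha}K(r,f).
\end{equation*}
Let $\gamma_1$ and $\gamma_2$ be constants such that $\|\cdot\|_\alpha\leq\gamma_1\|\cdot\|_{\ell_{2,\infty}}$ on sequences and $\|\cdot\|_{\sL_{2,\infty}}\leq\gamma_2\|\cdot\|_\alpha$ on operators. Put $c_0=c(p,2)$ and $c_1=c(q,q)$, and let $\|x\|_{L_q}=1$, so that $\|x\|_{L_2}\leq 1$. Any splitting of $g$ induces a splitting of $T$, whence $K(r,T)\leq c_0K(rc_1/c_0,g)$. It follows that $\|T\|_\alpha\leq c_0^{1-\alpha}c_1^\alpha\|g\|_\alpha$. This gives the bound of~\cite[\S4]{MP},
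\begin{equation*}
 c(2,q)\leq\gamma_1\gamma_2\,c(p,2)^{1-\alpha}c(q,q)^\alpha.
\end{equation*}

Similarly, let $\gamma$ be the best constant in H\"older's inequality $\|RS\|_{\sL_{2,\infty}}\leq\gamma\|R\|_{\sL_{q,\infty}}\|S\|_{\sL_{2q/(q-2),\infty}}$. Writing $g$ as a product of two functions with moduli $|g|^{2/q}$ and $|g|^{1-2/q}$ gives $c(2,q)\leq\gamma\,c(q,q)$. The right-hand side is the constant used for the critical case in~\cite[\S6, \S8]{MP}.
\end{remark}

\section{Cwikel-Lieb-Rozenblum Inequalities}\label{sec:CLR}
In this section, we deduce the CLR inequalities of~\cite{MP}. As $\ker\Delta$ has dimension one, the variational principle suffices, and the borderline Birman-Schwinger principle of~\cite[\S7]{MP} is not needed.

Let $p>0$. We take $q=\max(p,1)$ if $p\neq 1$, and $1<q<\infty$ if $p=1$. Thus $(2p,2q)$ falls under Case I, II or III. Let $V=V^*\in L_q(\T^n_\theta)$. On the Sobolev space $W_2^{n/2p}(\T^n_\theta)$, i.e., the domain of $\Delta^{n/4p}$, we consider the quadratic form
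\begin{equation*}
 Q(u)=\big\|\Delta^{\frac{n}{4p}}u\big\|^2+\tau[u^*Vu]
 =\big\|\Delta^{\frac{n}{4p}}u\big\|^2+\big\|V_+^{1/2}u\big\|^2-\big\|V_-^{1/2}u\big\|^2.
\end{equation*}
By Theorem~\ref{thm:main} with $g(k)=(1+|k|^2)^{-n/4p}$, the maps $u\mapsto V_\pm^{1/2}u$ are compact from $W_2^{n/2p}(\T^n_\theta)$ to $L_2(\T^n_\theta)$. Hence $Q$ is closed and bounded from below. It defines a selfadjoint operator $H_V=\Delta^{n/2p}+\lambda(V)$ with compact resolvent. The restriction of $Q$ to the hyperplane $\tau[u]=0$ defines in the same way an operator $\dot H_V$ on $(\C\cdot 1)^\perp$. For either operator, the number $N^-$ of negative eigenvalues is the largest dimension of a subspace of the form domain on which $Q$ is negative definite. As in~\cite{MP} we set
\begin{equation*}
 \nu_0(n)=\sup_{R\geq 1}R^{-n}\,\#\{k\in\Z^n;\ 0<|k|\leq R\}.
\end{equation*}

\begin{theorem}[compare~{\cite[\S8]{MP}}]\label{thm:CLR}
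With $p$, $q$ and $V$ as above,
\begin{equation*}
 N^-(H_V)-1\leq N^-(\dot H_V)\leq c(2p,2q)^{2p}\,\nu_0(n)\,\tau\big[V_-^q\big]^{\frac pq}.
\end{equation*}
\end{theorem}
\begin{proof}
Intersecting a subspace with the hyperplane $\tau[u]=0$ lowers its dimension by at most one. This gives the first inequality.

For the second, let $g(k)=|k|^{-n/2p}$ for $k\neq 0$ and $g(0)=0$. Then $\#\{k;\ g(k)\geq s\}\leq\nu_0(n)s^{-2p}$ for all $s>0$, that is, $\|g\|_{\ell_{2p,\infty}}^{2p}\leq\nu_0(n)$. Set $T=\lambda(V_-^{1/2})g(-i\nabla)$. If $\tau[u]=0$ and $Q(u)<0$, then $v=\Delta^{n/4p}u$ satisfies $\|Tv\|=\|V_-^{1/2}u\|>\|v\|$. The map $u\mapsto v$ is injective on the hyperplane, and so Theorem~\ref{thm:main} gives
\begin{equation*}
 N^-(\dot H_V)\leq N(T;1)\leq\|T\|_{\sL_{2p,\infty}}^{2p}\leq c(2p,2q)^{2p}\,\nu_0(n)\,\tau\big[V_-^q\big]^{\frac pq}. \qedhere
\end{equation*}
\end{proof}

\begin{remark}
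For $p>1$, Theorem~\ref{thm:main} gives $c(2p,2p)^{2p}\leq 4^p/(p-1)$. The Lieb-Thirring and Sobolev inequalities of~\cite[\S8]{MP} are deduced there from the bound for $N^-(\dot H_V)$. We have no simplification of that deduction to offer.
\end{remark}

\end{document}
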